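\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iden}{\boldsymbol{1}}

\begin{document}

\title{Classification of Barrier Solutions of Optimal Skorokhod Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the piecewise $C^2$ payoffs $f$ for which every maximiser of $\E[f(\tau)]$ in the Skorokhod embedding problem is non-randomised, for all boundedly supported targets with no atom at the starting point. If $t_0\in[0,\infty]$ is the first time after which $f$ is concave, the condition is that $f$ is strictly concave after $t_0$, while before $t_0$ it is convex and has a non-negative forward derivative of order $3/2$. The optimiser is then unique and is a Root, Rost or cave embedding, so no fourth shape of barrier arises. The condition admits new cave payoffs, which the swapping of single paths cannot detect.

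For real-analytic payoffs $F(x,t)$ we prove that the same property holds only in the Root and Rost cases. The usual assumption that the Lagrangian is monotone in time is therefore necessary as well as sufficient.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with finite variance, and let $B$ be a Brownian motion started at the mean of $\mu$. A solution of the Skorokhod embedding problem is a stopping time $\tau$, which may use extra randomisation, such that
\begin{equation}\label{SEP}\tag{SEP}
B_\tau\sim\mu\quad\text{and}\quad \E[\tau]<\infty .
\end{equation}
Many constructions have followed that of Skorokhod \cite{Sk}, and they are surveyed in \cite{Ob}. Several of the best known solve a problem of the form
\begin{equation}\label{OptSEP}\tag{OptSEP}
\text{maximise }\ \E[F(B_\tau,\tau)]\ \text{ over solutions of \eqref{SEP}.}
\end{equation}
In finance $\tau$ is realised variance, and \eqref{OptSEP} gives the largest price of an option on variance that is consistent with given call prices, see \cite{CW,Ho}.

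Three cases with $F(x,t)=f(t)$ are well understood. If $f$ is strictly concave, the optimiser is the hitting time of a Root barrier \cite{Root,Rost76}. If $f$ is strictly convex, it is the hitting time of a Rost inverse barrier \cite{Rost71,CP}. Beiglb\"ock, Cox and Huesmann \cite{BCH} found a third case: if $f$ is first convex and decreasing, and then concave and increasing, the optimiser is the hitting time of a \emph{cave}, an inverse barrier followed by a barrier. Cox and Kinsley \cite{CK} recovered all three from linear programmes for a random walk. For payoffs depending on $x$, Ghoussoub, Kim and Palmer \cite{GKP} obtain barrier solutions when the Lagrangian $L=\partial_tF+\frac12\partial_{xx}F$ is strictly monotone in $t$, and \cite{CKLETF} treats a particular non-smooth payoff. The position of an optimal cave is characterised in \cite{CKLETF,BNS}. These results play the part of Brenier's theorem in optimal transport, since they show that a problem posed over randomised rules has a unique solution, given by a deterministic rule. An example in \cite[Section 6]{BCH} shows that randomisation cannot always be avoided.

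In this paper we ask exactly which payoffs admit such a theorem. For piecewise $C^2$ functions of time the answer is that $f$ must be convex up to some time $t_0$, strictly concave afterwards, and satisfy
\begin{equation*}
\int_0^\infty\frac{f'(t+r)-f'(t)}{r^{3/2}}\di r\geq0\qquad\text{for }0<t<t_0 .
\end{equation*}
The optimiser is then a Root, Rost or cave embedding. The known list of shapes is therefore complete, but the known list of payoffs is not: the hypotheses of \cite{BCH,CK} make the integrand above non-negative for every $r$, whereas only its integral matters. For real-analytic $F(x,t)$ we show that monotonicity of $L$ in time is necessary.

The arguments of \cite{BCH,CK} move the future of one path onto another, and need this to be profitable whatever that future is. For our payoffs no such swap need exist before $t_0$. We instead delay a single excursion away from a level, and the kernel $r^{-3/2}$ enters as the density of excursion lengths. As in \cite{CK}, we find the shape of the stopping region in a discretised problem and then pass to a limit, although we discretise only in space. For the converse we show that, when the condition fails, a dual function can be made to touch the payoff on a thin set which Brownian motion hits, and on which stopping and continuing are equally good.

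Section \ref{sec:main} states the results, and Section \ref{sec:dual} introduces the dual problem. In Section \ref{sec:cave} we prove the excursion inequality and solve the problem for atomic targets. Section \ref{sec:conv} passes to general targets and proves uniqueness. Necessity is proved in Section \ref{sec:nec}.

\section{Formulation and Classification}\label{sec:main}

We work on a filtered probability space carrying $B$ and an independent uniform random variable which is known at time $0$. A \emph{target} is a probability measure with bounded support and no atom at its mean. Such an atom is excluded because it forces even the Rost embedding to randomise at time $0$. If $\alpha<\beta$ are the extreme points of the support and $\zeta$ is the exit time of $(\alpha,\beta)$, then the solutions of \eqref{SEP} are the $\tau\leq\zeta$ with $B_\tau\sim\mu$, and they all have the same mean.

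A \emph{payoff} is a continuous $F:\R\times\R_+\to\R$ which grows at most polynomially in $t$, locally uniformly in $x$. On the interval under consideration we write $|F|\leq C(1+t^p)$ with $p\geq1$. The solutions of \eqref{SEP} form a weakly compact set \cite[Theorem 3.14]{BCH} and $\zeta$ has all moments, so \eqref{OptSEP} has an optimiser.

\begin{definition*}
A payoff has the \emph{Monge property} if, for every target, every optimiser of \eqref{OptSEP} is almost surely a function of the path of $B$.
\end{definition*}

The Monge property implies uniqueness, because we could otherwise choose between two optimisers by tossing a coin. It allows any dependence on the path.

A closed set $\cR\subseteq\R\times\R_+$ is a \emph{barrier} if $(x,t)\in\cR$ implies $(x,s)\in\cR$ for $s\geq t$, and an \emph{inverse barrier} if it implies this for $s\leq t$. A \emph{cave with turning time} $t_0\in[0,\infty]$ is a union $\cR=\cR^-\cup\cR^+$ of an inverse barrier $\cR^-\subseteq\{t\leq t_0\}$ and a barrier $\cR^+\subseteq\{t\geq t_0\}$. Its hitting time is $\tau_\cR=\inf\{t>0:(B_t,t)\in\cR\}$. The cases $t_0=0$ and $t_0=\infty$ are those of Root and Rost.

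\begin{definition*}
For a payoff $f(t)$ let $t_0=\inf\{t\geq0: f\text{ is concave on }[t,\infty)\}\in[0,\infty]$. We call $f$ a \emph{generalised cave function} if
\begin{enumerate}
\item[(C1)] $f$ is convex on $[0,t_0)$ and strictly concave on $[t_0,\infty)$,
\item[(C2)] $\displaystyle \cH f(t):=\int_0^\infty\big(f'(t+r)-f'(t)\big)r^{-3/2}\di r\geq0$ for all $t\in(0,t_0)$.
\end{enumerate}
\end{definition*}

Here $f'$ is the right derivative. When we say that such an integral is non-negative, we mean that its negative part is finite, and we allow the value $+\infty$. If $t_0=0$ the definition says that $f$ is strictly concave. If $t_0=\infty$ it says that $f$ is convex and is not affine on any half-line.

\begin{theorem}\label{thm:time}
Let $F(x,t)=f(t)$ be a payoff.
\begin{enumerate}
\item[(i)] If $f$ is a generalised cave function, then for every target \eqref{OptSEP} has a unique optimiser, and it is the hitting time of a cave with turning time $t_0$.
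\item[(ii)] If $f$ is $C^2$ outside a locally finite set and has the Monge property, then $f$ is a generalised cave function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:analytic}
Let $F$ be a real-analytic payoff whose derivatives of order at most three grow at most polynomially in $t$, locally uniformly in $x$. Let $L=\partial_tF+\frac12\partial_{xx}F$. Then $F$ has the Monge property if and only if $\partial_tL$ is not identically zero and does not change sign. The optimiser is then the hitting time of a barrier if $\partial_tL\leq0$, and of an inverse barrier if $\partial_tL\geq0$.
\end{theorem}

\begin{remark}
Let $c,K>0$ and $1<\gamma<\frac32$, and take $f(t)=(t-K)^+-c\,((t-K)^+)^\gamma$. Then $t_0=K$ and (C1) holds. With $d=K-t>0$, a beta integral gives $\cH f(t)=2d^{-1/2}-c\gamma\,\mathrm{B}(\gamma,\tfrac32-\gamma)\,d^{\gamma-3/2}$. So $f$ has the Monge property if and only if
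\begin{equation*}
cK^{\gamma-1}\leq\frac{\sqrt\pi}{\Gamma(\gamma+1)\,\Gamma(\frac32-\gamma)} .
\end{equation*}
For $s<t<K$ the quantity $f(t+r)-f(t)-f(s+r)+f(s)$ takes both signs as $r$ varies. Hence no two paths of length less than $K$ form a stop-go pair in the sense of \cite{BCH}.
\end{remark}

\begin{remark}
If $0<t_0<\infty$, (C1) holds and $f$ is $C^2$ near $t_0$, then Fatou's lemma gives $\limsup_{t\uparrow t_0}\cH f(t)\leq\cH f(t_0)<0$. So a payoff $f\in C^2(0,\infty)$ has the Monge property only in the Root and Rost cases.
\end{remark}

\begin{remark}\label{rem:cubic}
The failure can be seen explicitly for $f(t)=(t-1)^3$. The exit time $\zeta$ of $(-1,1)$ from $x$ has first two moments $1-x^2$ and $(1-x^2)(5-x^2)/3$. Completing the square in $\E_x[f(t+\zeta)]-f(t)$ shows that, for $\tau\leq\zeta$,
\begin{equation*}
\E[f(\tau)]=C_\mu-3\,\E\Big[(1-B_\tau^2)\big(\tau-\tfrac16(1+B_\tau^2)\big)^2\Big],
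\end{equation*}
where $C_\mu$ depends only on the law of $B_\tau$. Start at $0$ and let $\sigma$ be the hitting time of the parabola $t=(1+x^2)/6$. Stop at $\sigma\wedge\zeta$ or at $\zeta$ according to a fair coin, and let $\mu$ be the resulting target. This rule is optimal, and every optimiser stops on the parabola or at $\pm1$.

No hitting time $\tau_A$ of a Borel set $A$ is optimal for this target. Indeed, a point of the parabola is determined by its $x$-coordinate, so on $\{\sigma<\zeta\}$ the point $(B_\sigma,\sigma)$ would almost surely lie in $A$ or be regular for $A$. Then $\tau_A\leq\sigma\wedge\zeta$, and $\E[\tau_A]$ would be too small.
\end{remark}

\section{Duality}\label{sec:dual}

As in \cite{GKP}, we treat the dual problem through optimal stopping. Under $\P_{x,t}$ the Brownian motion starts from $x$ at time $t$, and all hitting times are counted on the same clock, so they are at least $t$. A continuous function $G$ is \emph{caloric} if $\partial_tG+\frac12\partial_{xx}G=0$. It is \emph{supercaloric} if this expression is non-positive as a distribution, or equivalently if $G(B_t,t)$ is a local supermartingale.

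Let $S\subset\R$ be compact with extreme points $\alpha<\beta$, and let $h\in C(S)$. On $[\alpha,\beta]\times\R_+$ define
\begin{equation}\label{eq:G}
G(x,t)=\sup\big\{\E_{x,t}[F(B_\sigma,\sigma)+h(B_\sigma)]:\ \sigma\leq\zeta,\ B_\sigma\in S\big\}.
\end{equation}
On $S\times\R_+$ put $V=G-F-h\geq0$ and $\cZ=\{V=0\}$. If we extend the reward to the gaps of $S$ by its expectation at the next visit to $S$, then \eqref{eq:G} becomes an optimal stopping problem with a continuous reward, and the standard theory \cite[Chapter I]{PS} applies. The function $G$ is supercaloric, and is caloric off $\cZ$. A stopping time $\sigma$ is optimal if and only if $(B_\sigma,\sigma)\in\cZ$ and $G(B_u,u)$ is a martingale up to $\sigma$. The first entry time of $\cZ$ is optimal.

\begin{lemma}\label{lem:dual}
If a target $\mu$ has finite support $S$, then there is an $h$ such that every optimiser of \eqref{OptSEP} is optimal in \eqref{eq:G}.
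\end{lemma}

\begin{proof}
The value $\mathrm P(\nu)$ of \eqref{OptSEP} is a finite concave function on the polytope of laws $\nu$ on $S$ with the same mean as $\mu$. Since $\mu$ is in the relative interior, $\mathrm P$ has a supergradient $-h$ at $\mu$. This says that $\mu$ maximises $\mathrm P(\nu)+\int h\di\nu$.
\end{proof}

For $\delta\geq-t$ write $\Delta_\delta(x,t)=F(x,t+\delta)-F(x,t)$. Using the same stopping rule from two starting times gives
\begin{gather}
\inf_{\sigma\leq\zeta}\E_{x,t}[\Delta_\delta(B_\sigma,\sigma)]\leq G(x,t+\delta)-G(x,t)\leq\sup_{\sigma\leq\zeta}\E_{x,t}[\Delta_\delta(B_\sigma,\sigma)],\label{eq:shift}\\
G(x,t+\delta)-G(x,t)\geq\E_{x,t}[\Delta_\delta(B_\sigma,\sigma)]\quad\text{if $\sigma$ is optimal from $(x,t)$.}\label{eq:shiftopt}
\end{gather}

These inequalities contain the classical path-swapping argument. Consider the quantity $\E_{x,t}[\Delta_\delta(B_\sigma,\sigma)]-\Delta_\delta(x,t)$, for $\delta>0$ and $\sigma$ bounded by the exit time of a bounded interval. We say that $F$ is of \emph{Root type} if it is negative unless $\sigma=t$ almost surely. We say that $F$ is of \emph{Rost type} if it is always non-negative, and is positive when $\sigma$ is unbounded. Generalised cave functions with $t_0=0$ and $t_0=\infty$ are of Root and Rost type respectively. By It\^o's formula, so are the payoffs of Theorem \ref{thm:analytic} with $\partial_tL\leq0$ and $\partial_tL\geq0$, provided $\partial_tL\not\equiv0$, since $L(x,\cdot)$ is then strictly monotone for all $x$ outside a discrete set.

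\begin{remark}\label{rem:swap}
Suppose that $\delta>0$ and that $(x,t)$ and $(x,t+\delta)$ are both in $\cZ$, so that $G(x,t+\delta)-G(x,t)=\Delta_\delta(x,t)$. If $F$ is of Root type, then \eqref{eq:shiftopt} with shift $-\delta$ shows that only immediate stopping is optimal from $(x,t+\delta)$. If $F$ is of Rost type, it shows with shift $\delta$ that no unbounded stopping time is optimal from $(x,t)$. Also, by \eqref{eq:shift}, $G-F$ is non-increasing in time in the first case and non-decreasing in the second. For a generalised cave function the statements for Root type hold when $t\geq t_0$.
\end{remark}

\section{The Generalised Cave Case}\label{sec:cave}

We now find the shape of $\cZ$ when there are finitely many levels.

\begin{theorem}\label{thm:finite}
Let $S$ be finite. Let $F$ be of Root type, of Rost type, or a Lipschitz generalised cave function with $0<t_0<\infty$. Then $\cZ$ is a cave, with turning time $0$, $\infty$ or $t_0$ respectively, and $\tau_\cZ$ is the only optimal stopping time from $(x,0)$ for $x\notin S$.
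\end{theorem}

The proof rests on the following inequalities for a path started close to a level. We will use them again to prove uniqueness for general targets.

\begin{lemma}\label{lem:exc}
Let $\cR$ be a cave with turning time $t_0\in(0,\infty)$ which contains $\{\alpha,\beta\}\times\R_+$. Let $x\in(\alpha,\beta)$, $s<t_0$ and $\eta>0$ be such that $(z,s)\notin\cR$ for $0<|z-x|\leq\eta$. For $\eps=|y-x|\in(0,\eta)$, under $\P_{y,s}$, let $T$ be the hitting time of $x$ and let $\rho=T\wedge\tau_\cR$.
\begin{enumerate}
\item[(i)] Let $\varphi:[s,\infty)\to(-\infty,\infty]$ vanish at $s$, be non-decreasing on $[s,m)$ and non-increasing on $[m,\infty)$ for some $m\leq t_0$, and be strictly decreasing on $(t_0,\infty)$. If $\int_0^\infty\varphi(s+r)r^{-3/2}\di r\geq0$, then
\begin{equation*}
\liminf_{y\to x}\eps^{-1}\E_{y,s}[\varphi(\rho)]>0 .
\end{equation*}
\item[(ii)] If $v\geq0$ is continuous with polynomial growth and $\delta>0$, then
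\begin{equation*}
\E_{y,s}[v(T+\delta)-v(T);\,\rho=T]\geq-\min(1,\delta\eps^{-2})\max_{[s,s+\delta+\eps^2]}v .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry take $y>x$. The density of $T-s$ is $n_\eps(r)=\eps(2\pi r^3)^{-1/2}e^{-\eps^2/2r}$. Let $A=\{\tau_\cR\geq m\wedge T\}$ and
\begin{equation*}
a(r)=\P_{y,s}(\rho=T\mid T=s+r),\qquad b(r)=\P_{y,s}(A\mid T=s+r).
\end{equation*}
We claim that $a$ and $b$ are non-increasing.

The path hits $\cR$ before $T$ if and only if $B_u\geq z$ for some $(z,u)\in\cR$ with $z>x$ and $s<u<T$. Indeed, if $(z,u)\in\cR^-$ then $z>x+\eta>y$, so the path has met $\cR^-$ at level $z$ by time $u$. If $(z,u)\in\cR^+$, the path meets $\cR^+$ at level $z$ on its way down to $x$. The complement of $A$ has the same description with the extra restriction $u<m$, and then only $\cR^-$ is involved. Both events are therefore increasing in the path. Given $T=s+r$, the process $X_u=B_{s+u}-x$ is a three-dimensional Bessel bridge from $\eps$ to $0$, and solves
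\begin{equation*}
\mathrm dX_u=\Big(\frac1{X_u}-\frac{X_u}{r-u}\Big)\di u+\mathrm dW_u ,\qquad u<r,
\end{equation*}
for a Brownian motion $W$. The drift increases with $r$. By the comparison theorem a longer bridge can be coupled to lie above a shorter one, and the claim follows.

(i) Let $\xi=\varphi(\rho)-\varphi(T)\iden_A$. Off $A$ we have $\rho<m$, so $\varphi(\rho)\geq0$. On $A$, either $\rho=T$ or $m\leq\rho<T$. Hence $\xi\geq0$.

The function $\varphi$ changes sign at most once, from positive to negative. As $b$ is non-increasing, there is a constant $b_*\in[0,1]$, depending on $y$, with $\varphi(s+r)(b(r)-b_*)\geq0$ for all $r$. So
\begin{equation*}
\E_{y,s}[\varphi(T);A]\geq b_*\int_0^\infty\varphi(s+r)n_\eps(r)\di r\geq-o(\eps),
\end{equation*}
where the last step is monotone convergence for the positive and negative parts of $\varphi$.

It remains to bound $\E_{y,s}[\xi]$ from below. If $B$ stays in $(x,x+\eta)$ until $t_0$, then $A$ occurs and $t_0\leq\rho\leq T\wedge\zeta$. With $q$ the transition density of Brownian motion killed outside this interval,
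\begin{equation*}
\E_{y,s}[\xi]\geq\int_x^{x+\eta}q_{t_0-s}(y,z)\,\E_{z,t_0}[\varphi(T\wedge\zeta)-\varphi(T)]\di z .
\end{equation*}
The inner expectation is positive, and $\eps^{-1}q_{t_0-s}(y,z)$ has a positive limit as $y\downarrow x$. Fatou's lemma completes the proof of (i).

(ii) Put $k=an_\eps$, with $k=n_\eps=0$ on $(-\infty,0]$. The expectation equals
\begin{equation*}
\int_0^\infty v(s+r)\big(k(r-\delta)-k(r)\big)\di r\geq-\int_0^\infty v(s+r)\big(n_\eps(r)-n_\eps(r-\delta)\big)^+\di r ,
\end{equation*}
because $a$ is non-increasing. The density $n_\eps$ is unimodal with mode $\eps^2/3$ and maximum less than $\eps^{-2}$. So the last factor vanishes for $r>\delta+\eps^2$, and its integral is at most $\min(1,\delta\eps^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
It is enough to show that $\cZ$ is a cave, and that at all but finitely many points of $\cZ$ only immediate stopping is optimal, since single points of space-time are polar. For Root and Rost type this follows from Remark \ref{rem:swap}. Note that a stopping time in \eqref{eq:G} which is not immediate lets the path enter a gap of $S$, and so is unbounded. For a generalised cave function the same remark deals with times $t\geq t_0$, and we turn to earlier times.

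\emph{Step 1.} Let $0<t\leq t_0$. Let $\cR\subseteq S\times\R_+$ be a cave with turning time $t_0$ which contains $\{\alpha,\beta\}\times\R_+$ and agrees with $\cZ$ from time $t$ onwards. Let $G_\cR$ be the expected reward from stopping on first entering $\cR$, so that $G_\cR=G$ from time $t$ onwards. Suppose that $x\in(\alpha,\beta)$ and $\{x\}\times[0,t]\subseteq\cR$. On either side of this segment $G_\cR$ is caloric with Lipschitz boundary values, so its space derivative extends continuously to the segment at times $s<t$. We claim that
\begin{equation}\label{eq:kink}
\partial_xG_\cR(x+,s)<\partial_xG_\cR(x-,s)\qquad\text{for }s<t .
\end{equation}

Put $\delta=t-s$ and $v=G_\cR(x,\cdot)-f-h(x)$. Then $v$ vanishes on $[0,t]$ and equals $V(x,\cdot)$ on $[t,\infty)$. It is non-negative, and is Lipschitz by \eqref{eq:shift}. Take $y$ near $x$, and $T,\rho,\eps$ as in Lemma \ref{lem:exc}. Up to $\rho$, the process $G(B_u,u+\delta)$ is a supermartingale and $G_\cR(B_u,u)$ is a martingale. Since $G\geq f+h$ on $S\times\R_+$, and $G_\cR=f+h$ on $\cR$,
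\begin{equation*}
G(y,t)-G_\cR(y,s)\geq\E_{y,s}[\Delta_\delta(\rho)]+\E_{y,s}[v(T+\delta)-v(T);\,\rho=T].
\end{equation*}
The last term is at least $-C\eps^2$ by Lemma \ref{lem:exc}(ii).

The function $\varphi=\Delta_\delta-\Delta_\delta(s)$ has derivative $f'(u+\delta)-f'(u)$. This is non-negative before $t_0-\delta$, non-increasing on $(t_0-\delta,t_0)$ and negative after $t_0$. By Fubini's theorem and (C2),
\begin{equation*}
\int_0^\infty\varphi(s+r)r^{-3/2}\di r=\int_s^t\cH f(w)\di w\geq0 .
\end{equation*}
Here the negative part of the integral defining $\cH f(w)$ is at most $C(t_0-w)^{-1/2}$, which justifies the exchange. So Lemma \ref{lem:exc}(i) applies. As $\Delta_\delta(s)=G(x,t)-G_\cR(x,s)$, there is a $c>0$ such that, for $y$ near $x$,
\begin{equation*}
G_\cR(y,s)-G_\cR(x,s)\leq G(y,t)-G(x,t)-c|y-x| .
\end{equation*}
Finally $G$ is supercaloric and Lipschitz in time, so $\partial_{xx}G\leq C$. Thus $\partial_xG(\cdot,t)$ has no upward jump at $x$, and \eqref{eq:kink} follows.

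\emph{Step 2.} Let $t_1$ be the least number in $[0,t_0]$ such that $(x,t)\in\cZ$ and $t_1\leq s\leq t\leq t_0$ imply $(x,s)\in\cZ$. It exists because $\cZ$ is closed. Suppose that $t_1>0$, let $S_1=\{x:(x,t_1)\in\cZ\}$, and consider the cave
\begin{equation*}
\cR=(\cZ\cap\{t\geq t_1\})\cup(S_1\times[0,t_1]).
\end{equation*}
Before $t_1$ the function $G_\cR$ is caloric off the levels $S_1$, and at those levels it satisfies \eqref{eq:kink}. After $t_1$ it equals $G$. Hence $G_\cR$ is supercaloric.

By continuity there is a $\theta>0$ such that $G_\cR>f+h$ on $(S\setminus S_1)\times[t_1-\theta,t_1]$. From time $t_1-\theta$ onwards $G_\cR$ therefore dominates the reward, so $G_\cR=G$ and $\cR=\cZ$ there. This contradicts the choice of $t_1$. Thus $t_1=0$, and $\cZ$ is a cave.

\emph{Step 3.} We can now apply \eqref{eq:kink} with $\cR=\cZ$. If $x\in(\alpha,\beta)$, $(x,t)\in\cZ$ and $s<t\leq t_0$, then under $\P_{x,s}$ the It\^o--Tanaka formula for $G(B_u,u)$ has a local time term which decreases at once. So only immediate stopping is optimal from $(x,s)$.
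\end{proof}

\section{Convergence of the Atomic Problem}\label{sec:conv}

In this section we prove Theorem \ref{thm:time}(i) and the sufficiency part of Theorem \ref{thm:analytic}. Let $F$ be of Root type (with $t_0=0$), of Rost type (with $t_0=\infty$), or a generalised cave function with $0<t_0<\infty$. Fix a target $\mu$, and translate so that its mean is $0$. In the first two cases put $F_N=F$. In the third we take $F_N=f_N$ from the next lemma.

\begin{lemma}\label{lem:approx}
If $f$ is a generalised cave function with $0<t_0<\infty$, then there are Lipschitz generalised cave functions $f_N$, with turning times $t_0-1/N$, such that $f_N\to f$ locally uniformly and $|f_N|\leq C(1+t^p)$.
\end{lemma}

\begin{proof}
Let $\theta=1/N<t_0$ and $\ell(t)=(f(t+\theta)-f(t))/\theta$. This continuous function is non-decreasing on $[0,t_0-\theta]$ and decreasing on $[t_0,\infty)$. Averaging (C2) gives $\int_0^\infty(\ell(t+r)-\ell(t))r^{-3/2}\di r\geq0$ for $0<t<t_0-\theta$. Set $f_N(0)=f(0)$ and
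\begin{equation*}
f_N'(t)=\begin{cases}\ell(t),&t<t_0-\theta,\\ \max\{\sup_{u\geq t}\ell(u),-N\}+\theta e^{-t},&t\geq t_0-\theta .\end{cases}
\end{equation*}
Then $f_N'$ is bounded, jumps upwards at $t_0-\theta$, and is strictly decreasing afterwards. It is obtained by increasing $\ell$ after $t_0-\theta$, so (C2) holds.

For convergence, $f(0)+\int_0^t\ell\to f(t)$ locally uniformly. The supremum changes $\ell$ only on $[t_0-\theta,t_0]$, and changes its integral by at most twice the oscillation of $f$ on $[t_0-\theta,t_0+\theta]$. On a bounded interval the truncation at $-N$ has no effect for large $N$. The growth bound follows from $f_N'\geq\ell$, together with $f_N'\leq C$ on $[t_0+1,\infty)$.
\end{proof}

Choose finite grids in $[\alpha,\beta]\setminus\{0\}$ which contain $\alpha$ and $\beta$ and whose mesh tends to $0$. For a solution $\tau$ of \eqref{SEP}, let $\tilde\tau_N$ be the first time from $\tau$ onwards at which $B$ is in the $N$th grid. Then $\E[\tilde\tau_N-\tau]\to0$, so
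\begin{equation}\label{eq:recover}
\E[F_N(B_{\tilde\tau_N},\tilde\tau_N)]\to\E[F(B_\tau,\tau)] .
\end{equation}
The law $\mu_N$ of $B_{\tilde\tau_N}$ does not depend on $\tau$ and converges to $\mu$. Its support $S_N$ contains $\alpha$ and $\beta$. Take $h_N$ from Lemma \ref{lem:dual}, with corresponding $G_N,V_N,\cZ_N$. By Theorem \ref{thm:finite}, the optimiser for $F_N$ and $\mu_N$ is the hitting time $\tau_N$ of the cave $\cZ_N=\cZ_N^-\cup\cZ_N^+$.

\subsection{Convergence of the Caves}

Pass to a subsequence along which $\cZ_N^\pm$ converge, in the sense of Kuratowski, to closed sets $\cR^\pm$. Then $\cR=\cR^-\cup\cR^+$ is a cave with turning time $t_0$ which contains $\{\alpha,\beta\}\times\R_+$. The next lemma is close to results in \cite{Root,CP,CK}.

\begin{lemma}\label{lem:barrier}
We have $\tau_N\to\tau_\cR$ in probability, and $\tau_\cR$ is an optimiser of \eqref{OptSEP}.
\end{lemma}

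\begin{proof}
We first show that $\limsup\tau_N\leq\tau_\cR$ almost surely. At the hitting time $\sigma$ of $\cR^+$, the path immediately takes values on both sides of $B_\sigma$. There are points of $\cZ_N^+$ converging to $(B_\sigma,\sigma)$, and these sets are barriers, so $\limsup\tau_N\leq\sigma$.

For $\cR^-$, let $b(t)=\inf\{z\geq0:(z,t)\in\cR^-\}$. For rationals $0<\theta<u$, the variable $\sup_{\theta\leq t\leq u}(B_t-b(t))$ is the sum of $B_\theta$ and an independent variable, so it is almost surely non-zero. Suppose that $(B_s,s)\in\cR^-$, with $s>0$ and $B_s\geq0$. Then for each rational $u>s$ there is a $t\in(0,u]$ with $B_t>b(t)$. The path has taken values on both sides of $b(t)$ strictly before $t$. There are points of the inverse barriers $\cZ_N^-$ converging to $(b(t),t)$, so $\tau_N\leq u$ for large $N$. The case $B_s\leq0$ is symmetric.

Conversely, at any positive limit point of $(\tau_N)$ the path is in $\cR$, so such a limit point is at least $\tau_\cR$. Moreover, for $a,\theta>0$,
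\begin{equation*}
\limsup_N\P(\tau_N<\theta)\leq\mu([-a,a])+\P\Big(\sup_{u\leq\theta}|B_u|>a\Big),
\end{equation*}
which can be made arbitrarily small since $\mu(\{0\})=0$. Hence $\tau_N\to\tau_\cR$ in probability. It follows that $\tau_\cR$ embeds $\mu$ and that $\E[F_N(B_{\tau_N},\tau_N)]\to\E[F(B_{\tau_\cR},\tau_\cR)]$. Optimality now follows from \eqref{eq:recover}.
\end{proof}

\subsection{Recovering the Dual Function}

Dual attainment is proved in much greater generality in \cite{BNS}. We need the following continuous version, and use the normalisation by concave envelopes from \cite{BNT,BNS}.

\begin{lemma}\label{lem:duallimit}
There is a supercaloric $G$ on $(\alpha,\beta)\times\R_+$, satisfying \eqref{eq:shift}, with the following property. For every optimiser $\tau$ of \eqref{OptSEP}, $G(B_{u\wedge\tau},u\wedge\tau)$ is a local martingale on $[0,\zeta)$, and on $\{\tau<\zeta\}$ the point $(B_\tau,\tau)$ almost surely lies in
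\begin{equation*}
\cZ:=\{(x,t):\ t\text{ minimises }(G-F)(x,\cdot)\}.
\end{equation*}
\end{lemma}

\begin{proof}
Add an affine function to $h_N$ so that its concave envelope $\hat h_N$ satisfies $\hat h_N\leq0=\hat h_N(0)$. Since $\hat h_N$ is the value of \eqref{eq:G} for zero payoff, $|G_N-\hat h_N|\leq C(1+t^p)$. From $G_N(0,0)=\E[F_N(B_{\tau_N},\tau_N)]+\int h_N\di\mu_N$ we get $\int|\hat h_N|\di\mu_N\leq C$. Now $|\hat h_N|$ is monotone on each side of $0$, and $\mu$ charges every neighbourhood of $\alpha$ and of $\beta$. So the $G_N$ are locally uniformly bounded on $(\alpha,\beta)\times\R_+$.

They are locally equicontinuous in $t$ by \eqref{eq:shift}. For equicontinuity in $x$, run the supermartingale $G_N(B_u,u)$ from $(x,t)$ until $B$ hits $y$ or leaves a fixed small box. This gives $G_N(x,t)\geq G_N(y,t)-o(1)$ as $|x-y|\to0$, uniformly in $N$. Along a subsequence, $G_N$ therefore converges locally uniformly to a supercaloric $G$ satisfying \eqref{eq:shift}.

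If $\tau$ is an optimiser, then $\tilde\tau_N$ and $\tau_N$ both embed $\mu_N$, so
\begin{equation*}
\big(G_N(0,0)-\E[G_N(B_{\tilde\tau_N},\tilde\tau_N)]\big)+\E[V_N(B_{\tilde\tau_N},\tilde\tau_N)]=\E[F_N(B_{\tau_N},\tau_N)]-\E[F_N(B_{\tilde\tau_N},\tilde\tau_N)]\to0 .
\end{equation*}
Both terms on the left are non-negative. The first shows that $\E[G(B_\sigma,\sigma)]=G(0,0)$ whenever $\sigma\leq\tau$ keeps the path in a compact subset of $(\alpha,\beta)\times\R_+$. For the second, note that $V_N(x,t)\geq(G_N-F_N)(x,t)-(G_N-F_N)(x,u)$ for every $u$. In the limit, $(G-F)(B_\tau,\tau)\leq(G-F)(B_\tau,u)$ almost surely on $\{\tau<\zeta\}$, for every rational $u$.
\end{proof}

\subsection{Uniqueness of the Optimiser}

Off $\cR$, the law of $B_t$ on $\{t<\tau_\cR\}$ has a density which solves the heat equation. Let $\cO$ be the open set of $(x,t)\notin\cR$, $t>0$, at which this density is positive. By the strong maximum principle, a path starting in $\cO$ remains there until it hits $\cR$. In particular $(B_t,t)\in\cO$ for $0<t<\tau_\cR$ almost surely.

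By the Markov property at time $u$, the conclusions of Lemma \ref{lem:duallimit} for $\tau_\cR$ hold under $\P_{z,u}$ for almost every $z$ with $(z,u)\in\cO$. They then hold under $\P_{y,s}$ for every $(y,s)\in\cO$, as we see by running until time $u>s$ and letting $u\downarrow s$. In particular $G$ is caloric, and hence smooth, in $\cO$.

By \eqref{eq:shift}, the function $D_\delta(x,t)=G(x,t+\delta)-G(x,t)$ has polynomial growth in $t$, uniformly in $x$, and extends continuously to $x=\alpha,\beta$ with value $\Delta_\delta$. So for $(y,s)\in\cO$, $\delta\geq-s$ and $\rho\leq\tau_\cR$,
\begin{equation}\label{eq:star}
D_\delta(y,s)\geq\E_{y,s}[D_\delta(B_\rho,\rho)],\qquad\text{and}\qquad D_\delta\geq\Delta_\delta\ \text{ at }(B_{\tau_\cR},\tau_\cR)\quad\P_{y,s}\text{-a.s.}
\end{equation}

\begin{lemma}\label{lem:notouch}
The sets $\cZ$ and $\cO$ are disjoint.
\end{lemma}

\begin{proof}
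Suppose that $(x,t)\in\cZ\cap\cO$. By \eqref{eq:star}, inequality \eqref{eq:shiftopt} holds in $\cO$ with $\sigma=\tau_\cR$, so we can argue as in Remark \ref{rem:swap}. If $t\geq t_0$, then $(x,t+\delta)\in\cZ\cap\cO$ for small $\delta>0$. From this point $\tau_\cR$ is not immediate, which is a contradiction. If $F$ is of Rost type, then $(x,t-\delta)\in\cZ\cap\cO$ for small $\delta>0$. From this point the hitting time of the inverse barrier $\cR$ is unbounded, which is again a contradiction.

There remains the case $F=f$ with $t<t_0<\infty$. Let $v(u)=(G-f)(x,u)-(G-f)(x,t)\geq0$. Near $t$, $G(x,\cdot)$ is smooth and $f$ is convex. It follows that $f'(t)=\partial_tG(x,t)$, and that $v(u)\leq C(u-t)^2$ near $t$. Take $y$ near $x$, and $T,\rho,\eps$ as in Lemma \ref{lem:exc} with $s=t$. For small $\delta>0$, \eqref{eq:star} and Lemma \ref{lem:exc}(ii) give
\begin{align*}
D_\delta(y,t)&\geq\E_{y,t}[\Delta_\delta(\rho)]+\E_{y,t}[v(T+\delta)-v(T);\,\rho=T]\\
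&\geq\E_{y,t}[\Delta_\delta(\rho)]-C\delta\eps^{-2}(\delta+\eps^2)^2 .
\end{align*}
By (C1) and the growth of $f$, the derivative $f'$ has a polynomial lower bound on $[t,\infty)$. We may therefore divide by $\delta$ and use Fatou's lemma, to get $\partial_tG(y,t)\geq\E_{y,t}[f'(\rho)]-C\eps^2$.

By (C2), Lemma \ref{lem:exc}(i) applies to $\varphi=f'-f'(t)$ with $m=t_0$. Hence, for some $c>0$,
\begin{equation*}
\partial_tG(y,t)-\partial_tG(x,t)\geq c|y-x|
\end{equation*}
for all $y$ near $x$, on both sides. This is impossible for a smooth function.
\end{proof}

Now let $\tau$ be any optimiser. Since $\mu(\{0\})=0$, we have $\tau>0$ almost surely. On $\{\tau<\tau_\cR\}$ the point $(B_\tau,\tau)$ would lie in $\cZ\cap\cO$, so $\tau\geq\tau_\cR$ almost surely. The two stopping times have the same mean, and so $\tau=\tau_\cR$. This proves Theorem \ref{thm:time}(i) and the sufficiency part of Theorem \ref{thm:analytic}.

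\section{Necessity of the Conditions}\label{sec:nec}

Throughout this section $F$ has the Monge property, and is either as in Theorem \ref{thm:time}(ii) or as in Theorem \ref{thm:analytic}. In the second case $\partial_tL\not\equiv0$, since otherwise all solutions of \eqref{SEP} have the same value. We call a time $t>0$ \emph{regular} if $F$ is $C^2$ in a neighbourhood of $\R\times\{t\}$. In the second case all positive times are regular.

We use the Monge property only through the following consequence: \emph{for any $S$ and $h$, problem \eqref{eq:G} cannot have two different optimal stopping times, both functions of $B$, from a point $(x,0)$ with $x\notin S$.} If it did, choosing between them with a coin would give a randomised optimal time $\tau$. The law of $B_\tau$ is a target, and $\tau$ would be an optimiser of \eqref{OptSEP} for that target.

\subsection{Thin Contact Sets}

\begin{lemma}\label{lem:island}
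Let $S$ be finite, and let $x_0\in S\cap(\alpha,\beta)$ be adjacent in $S$ to $\alpha$ or $\beta$. There are no times $0<t_1<t_2<t_3$ with $V(x_0,t_1)>0$, $V(x_0,t_2)=0$ and $V(x_0,t_3)>0$.
\end{lemma}

\begin{proof}
Suppose that there are. By symmetry let $\alpha<x_0<x_1$ be consecutive points of $S$, and put $Q=(\alpha,x_1)\times(t_1,t_3)$.

\emph{Step 1. We widen $x_0$ to an interval on which the reward just touches the value function.} For small $\delta\geq0$ let $I=[x_0,x_0+\delta]$. For $g\in C(I)$, let $G^{\delta,g}$ be the value of \eqref{eq:G} for $S\cup I$, with $h$ replaced by $g$ on $I$, under the restriction that we may not stop in $I$ before $t_3$. It is continuous and supercaloric, and is caloric in $Q$. On $I\times\R_+$ write $V^{\delta,g}=G^{\delta,g}-F-g$. If $V^{\delta,g}\geq0$ on $I\times[t_1,t_3]$, then from time $t_1$ onwards $G^{\delta,g}$ dominates the reward, and so equals the unrestricted value.

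We have $V^{0,h(x_0)}\leq V$, with equality at $t_3$. Fix $t_3'\in(t_2,t_3)$ such that $V^{0,h(x_0)}>0$ on $[t_3',t_3]$, and define
\begin{equation*}
\Phi_\delta g(x)=\min_{t_1\leq t\leq t_3'}(G^{\delta,g}-F)(x,t),\qquad x\in I .
\end{equation*}
This map on $C(I)$ preserves order. The function $g$ can only be collected if $\zeta\geq t_3$, so $\Phi_\delta$ is a contraction with constant $\sup_x\P_{x,t_3'}(\zeta\geq t_3)<1$, which does not depend on $\delta$. Let $g_\delta$ be its fixed point, and write $G_\delta,V_\delta$ for the corresponding functions. Thus $\min_{[t_1,t_3']}V_\delta(x,\cdot)=0$ for each $x\in I$.

Since $V(x_0,t_2)=0$, we have $\Phi_0(h(x_0))\leq h(x_0)$, and so $g_0\leq h(x_0)$. Lowering the reward at $x_0$ by a constant lowers the value by at most that constant, with or without the restriction. In the restricted problem this gives $V_0>0$ on $[t_3',t_3]$. So $G_0$ is the unrestricted value from $t_1$ onwards, and in the unrestricted problem we get $V_0(x_0,t_1)\geq V(x_0,t_1)>0$.

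Regard $g_0$ as a constant function on $I$. A path stopped in $I$ can be run on to $\{x_0,x_1\}$, and this changes the expected reward by $o(1)$ as $\delta\to0$, uniformly over stopping rules. So $G^{\delta,g_0}\to G_0$ uniformly on $\overline Q$, and $\|\Phi_\delta g_0-g_0\|_\infty\to0$. By the contraction property $\|g_\delta-g_0\|_\infty\to0$, and $G_\delta\to G_0$ uniformly on $\overline Q$.

For small $\delta>0$ we therefore have $V_\delta>0$ on $I\times(\{t_1\}\cup[t_3',t_3])$. So $G_\delta$ is the unrestricted value from $t_1$ onwards, and
\begin{equation*}
\Gamma=\{(x,t)\in I\times[t_1,t_3]:V_\delta(x,t)=0\}
\end{equation*}
is a compact subset of $Q$ whose projection to the $x$-axis is all of $I$.

\emph{Step 2. For small $\delta>0$, $\Gamma$ is covered by finitely many lines $\{t=\text{const}\}$ and countably many $C^1$ graphs $\{x=\gamma(t)\}$.} At regular times in $Q$ let $\Xi=\partial_t(G_\delta-F)$. This function vanishes on $\Gamma$, is analytic in $x$, and each $\partial_x^k\Xi$ is $C^1$. If $\Xi(\cdot,t)\not\equiv0$, then a zero $(x,t)$ satisfies $\partial_x^k\Xi=0\neq\partial_x^{k+1}\Xi$ for some $k\geq0$. By the implicit function theorem, such points lie on countably many $C^1$ graphs. It remains to show that $\Xi(\cdot,t)\equiv0$ for only finitely many $t$ in the time projection of $\Gamma$.

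Suppose first that $F$ is analytic. At an accumulation point of such times, all derivatives of the smooth function $\Xi$ would vanish. Since $(\partial_t+\frac12\partial_{xx})\Xi=-\partial_tL$, this would force $\partial_tL\equiv0$.

Suppose next that $F=f(t)$. Then $\Xi=-\frac12\partial_{xx}G_\delta-f'$, so at such a time $G_\delta(\cdot,t)$ is a polynomial of degree at most two on $[\alpha,x_1]$. If this happened for arbitrarily small $\delta$, then $G_0(\cdot,t)$ would be such a polynomial for some $t\in[t_1,t_3']$ with $V_0(x_0,t)=0$. Let $m=(\alpha+x_0)/2$ and
\begin{equation*}
J(y,u)=G_0(y,u)-G_0(2m-y,u)-\big(g_0-h(\alpha)\big)\frac{y-m}{x_0-m}.
\end{equation*}
This function is caloric on $(m,x_0)\times\R_+$ and has polynomial growth. It vanishes at $y=m$. At $y=x_0$ it equals $V_0(x_0,u)$, which is non-negative for $u\geq t$ and positive near $t_3$. Hence $J(\cdot,t)>0$ on $(m,x_0)$. But $J(\cdot,t)$ would be affine and zero at both ends. So for small $\delta$ there are no such times.

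\emph{Step 3. Brownian motion hits $\Gamma$.} Start from a point of $(\alpha,x_0)$ at time $0$. Kill the path if it leaves $(\alpha,x_0)$ before $t_1$, or leaves $(\alpha,x_1)$ afterwards. The killed process has a continuous positive density $\pi$ on $Q$. By Step 2, one of the countably many pieces of $\Gamma$ has an $x$-projection of positive Lebesgue measure. If that piece lies on a line $\{t=\text{const}\}$, it is clearly hit with positive probability. If it lies on a graph, then $E=\{t:(\gamma(t),t)\in\Gamma\}$ has positive measure, because $\gamma$ is locally Lipschitz. The local time at $0$ of $B-\gamma$, accumulated on $E$ before killing, has mean $\int_E\pi(\gamma(t),t)\di t>0$, so again the piece is hit.

Consider now the unrestricted problem for $S\cup I$ and $g_\delta$. The first entry to its stopping set is optimal, and with positive probability it occurs in $\Gamma$. Since $G_\delta$ is caloric in $Q$, it is equally optimal on this event to continue until we leave $Q$, and then wait for the stopping set again. This contradicts the Monge property.
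\end{proof}

\subsection{A Problem with Four Levels}

Fix $x\in\R$ and $\Lambda>0$. Let $U(y,t)$ be the expectation of $F$ at the exit from $(x,x+\Lambda)$ under $\P_{y,t}$, and let
\begin{equation*}
\kappa(t)=\kappa_{x,\Lambda}(t)=\lim_{\eps\downarrow0}\eps^{-1}(U-F)(x+\eps,t).
\end{equation*}
This is the gain from allowing excursions into the interval at time $t$. By boundary regularity for the heat equation, it exists and is continuous at regular times. For $F=f(t)$ the same is true near any time at which $f$ is locally Lipschitz.

\begin{lemma}\label{lem:gate}
If $s<t<u$ are regular times and $L(x,u)>L(x,t)$, then $\kappa(s)\leq\kappa(t)$. The same holds for excursions into $(x-\Lambda,x)$.
\end{lemma}

\begin{proof}
Take $x=0$. Suppose that $\kappa(t)<k<\kappa(s)$, and choose $c$ with $L(0,t)<c<L(0,u)$. Define
\begin{equation*}
\hat G(y,w)=\begin{cases}F(y,w)-cy^2,&y\leq0,\\ U(y,w)-ky,&0\leq y\leq\Lambda .\end{cases}
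\end{equation*}
At regular times we have, as distributions,
\begin{equation}\label{eq:Ghat}
\big(\partial_w+\tfrac12\partial_{yy}\big)\hat G=(L-c)\iden_{\{y<0\}}+\tfrac12(\kappa(w)-k)\,\delta_0(y).
\end{equation}
For small $\eta>0$ let $S=\{-2\eta,-\eta,0,\Lambda\}$, with $h(y)=-cy^2$ for $y\leq0$ and $h(\Lambda)=-k\Lambda$. Then $\hat G=F+h$ on $S$, and $G\geq\hat G$ on $S\cup[0,\Lambda]$. We examine $V(-\eta,\cdot)$ at the three times.

From $(-\eta,s)$ run until the exit from $(-2\eta,\eta)$, and from $(-\eta,u)$ run until the exit from $(-2\eta,0)$. Paths which last longer than a fixed small time contribute $O(e^{-C/\eta^2})$. So \eqref{eq:Ghat} gives
\begin{equation*}
V(-\eta,s)\geq\tfrac13(\kappa(s)-k)\eta+o(\eta),\qquad V(-\eta,u)\geq(L(0,u)-c)\eta^2+o(\eta^2),
\end{equation*}
and both are positive for small $\eta$.

Now fix $\theta>0$ so small that the times in $[t,t+\theta]$ are regular, and that $\kappa<k$ and $L(0,\cdot)<c$ there. Let $\omega_\eta=\max_y(G-\hat G)^+(y,t+\theta)$. As $\eta\to0$, the expected reward from stopping at the exit of $(-2\eta,\Lambda)$ differs from $\hat G$ by at most $o(1)(1+w^{p+1})$ on the whole strip. That expected reward is caloric, so optional stopping gives $\omega_\eta\to0$. Consider
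\begin{equation*}
\hat G(y,w)+\frac{\omega_\eta}{\theta}\big(w-t+y^+(\Lambda-y)\big)\qquad\text{on }[-2\eta,\Lambda]\times[t,t+\theta].
\end{equation*}
The added term is caloric for $y>0$. By \eqref{eq:Ghat}, the sum is supercaloric for small $\eta$. It dominates the reward on $S$, and it dominates $G$ at time $t+\theta$, so it dominates $G$ throughout. At $(-\eta,t)$ it equals the reward. Hence $V(-\eta,t)=0$, contrary to Lemma \ref{lem:island}.
\end{proof}

The mean time to leave $(x,x+\Lambda)$ from $x+\eps$ is $\eps(\Lambda-\eps)$. By It\^o's formula, $\kappa_{x,\Lambda}(t)/\Lambda\to L(x,t)$ as $\Lambda\to0$ at regular times. Lemma \ref{lem:gate} therefore implies
\begin{equation}\label{eq:qc}
L(x,t)\geq\min\{L(x,s),L(x,u)\}\qquad\text{for regular }s<t<u .
\end{equation}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem \ref{thm:time}(ii)]
Here $L=f'$. By \eqref{eq:qc}, $f'$ is first non-decreasing and then non-increasing, where either part may be absent. Hence $f$ is convex on $[0,t_0)$ and concave on $[t_0,\infty)$. If $t_0=\infty$ we are done, so let $t_0<\infty$. We have
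\begin{equation}\label{eq:kappa}
\kappa(t)=\int_0^\infty\big(f(t+r)-f(t)\big)\big(\nu^0_\Lambda(r)+\nu^1_\Lambda(r)\big)\di r ,
\end{equation}
where $\nu^0_\Lambda$ and $\nu^1_\Lambda$ are the limits of $\eps^{-1}$ times the densities of exit from $(0,\Lambda)$ at $0$ and at $\Lambda$, starting from $\eps$. Both are positive. As $\Lambda\to\infty$, $\nu^0_\Lambda(r)$ increases to $(2\pi r^3)^{-1/2}$. By scaling, $\nu^1_\Lambda(r)=\Lambda^{-3}\nu_1^1(r/\Lambda^2)$, which tends to $0$ uniformly and in $L^1$.

\emph{Condition (C2).} For each regular $t<t_0$ there is a regular $u>t$ with $f'(u)>f'(t)$, since otherwise $f$ would be concave on $[t,\infty)$. By Lemma \ref{lem:gate}, $\kappa$ is non-decreasing on the regular times in $(0,t_0)$. Differentiating \eqref{eq:kappa}, for almost every $t<t_0$ and all integers $\Lambda\geq1$,
\begin{equation*}
\int_0^\infty\big(f'(t+r)-f'(t)\big)\big(\nu^0_\Lambda(r)+\nu^1_\Lambda(r)\big)\di r\geq0 .
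\end{equation*}
The positive part of the first factor is $O(r)$ near $0$, and is the sum of a bounded function and an integrable one. Letting $\Lambda\to\infty$ gives $\cH f(t)\geq0$ for almost every $t<t_0$.

Now take any $t\in(0,t_0)$, and fix $t'\in(t,t_0)$. For $w\in[t,t')$,
\begin{equation*}
\cH f(w)=2\int_{(w,t']}(u-w)^{-1/2}f''(\mathrm du)+\int_{t'}^\infty\big(f'(u)-f'(t')\big)(u-w)^{-3/2}\di u .
\end{equation*}
The second term is finite and continuous in $w$. The average of $(u-w)^{-1/2}\iden_{\{w<u\}}$ over $w\in[t,t+\delta]$ is at most $4(u-t)^{-1/2}$. So either $\cH f(t)=+\infty$, or dominated convergence shows that $\cH f(t)$ is the limit of the averages of $\cH f$ over $[t,t+\delta]$. In both cases $\cH f(t)\geq0$.

\emph{Strict concavity.} Suppose that $f$ is affine on a maximal subinterval of $[t_0,\infty)$ with end points $a<b\leq\infty$. Subtracting a linear function does not change the optimisers of \eqref{OptSEP}, so we may assume that $f$ is constant there.

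If $b=\infty$, take $S=\{-1,0,1\}$ and $h=0$, and start at $\frac12$. With positive probability the first visit to $S$ is at $0$ and after time $a$. Stopping and continuing are then both optimal, which is a contradiction.

If $b<\infty$, take $x=0$ and $\Lambda=1$. By \eqref{eq:kappa}, $\kappa$ is strictly decreasing on $(a,b)$ and non-increasing afterwards. Fix $t\in(a,b)$ and define $\hat G$ with $c=0$ and $k=\kappa(t)$. Since $f$ is locally Lipschitz on $(a,\infty)$, \eqref{eq:Ghat} holds there. Let $S=[-1,0]\cup\{1\}$, with $h=0$ on $[-1,0]$ and $h(1)=-k$.

From time $t$ onwards $\hat G$ is supercaloric, so $G=\hat G$ there. On $(-1,0]\times(a,t)$ we have $V>0$, as we see from \eqref{eq:Ghat} by continuing until $t\wedge\zeta$. So, starting from $(\frac12,0)$, the first entry to $\cZ$ lies in $(-1,0)\times\{t\}$ with positive probability. From there it is equally optimal to wait until the earlier of time $b$ and the exit from $(-1,0)$. This is again a contradiction, and (C1) follows.
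\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
It remains to show that $\ell=\partial_tL$ cannot take both signs. Suppose that it does. Expand a closed rectangle continuously from a point where $\ell<0$, through a nested family which exhausts $\R\times(0,\infty)$, until it first meets the closure of $\{\ell>0\}$. Call this rectangle $[a,b]\times[s_1,s_2]$, and let $(x,t)$ be a point of contact. Then $\ell\leq0$ on the rectangle.

By analyticity, for all but finitely many $y\in[a,b]$ the function $\ell(y,\cdot)$ is negative somewhere in $[s_1,s_2]$. By \eqref{eq:qc} it cannot be positive at a later time. Hence $\ell\leq0$ on $[a,b]\times[s_1,\infty)$.

By symmetry we may assume that $[x,x+\Lambda]\subseteq[a,b]$ for some $\Lambda>0$. Let $q_\Lambda(r,y)>0$ be the derivative at $0$, in the starting point, of the transition density of Brownian motion killed outside $(0,\Lambda)$. By It\^o's formula,
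\begin{equation*}
\kappa_{x,\Lambda}'(t)=\int_0^\infty\!\!\int_0^\Lambda\ell(x+y,t+r)\,q_\Lambda(r,y)\di y\di r<0 .
\end{equation*}
This expression is continuous in $(x,t)$, so it is also negative at some nearby point $(x',t')$ with $\ell(x',t')>0$. For $s<t'<u$ close to $t'$ we then have $\kappa_{x',\Lambda}(s)>\kappa_{x',\Lambda}(t')$ and $L(x',u)>L(x',t')$. This contradicts Lemma \ref{lem:gate}.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:time} gives an explicit test for the Monge property of a piecewise $C^2$ payoff $f(\tau)$. It also shows that if the optimisers are always non-randomised, then they are always Root, Rost or cave embeddings, although nothing was assumed about their form. Theorem \ref{thm:analytic} shows that among analytic payoffs of space and time only the first two occur.

We have followed \cite{CK} in taking targets with bounded support. This makes the necessity statements stronger. For sufficiency, we have not addressed unbounded targets. When the conditions fail, we have shown that some target has a randomised optimiser. In Remark \ref{rem:cubic} no hitting time is optimal, but we have not classified the payoffs for which at least one optimiser is always a hitting time. That class is larger, since it contains the linear functions.

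Two further questions remain. One is to classify non-smooth payoffs which depend on $x$, such as the payoff of \cite{CKLETF}, where the turning time varies with the level. The other is to treat higher dimensions. The kernel $r^{-3/2}$ and the monotonicity in Lemma \ref{lem:exc} are features of excursions on the line, so we expect the condition there to be different.

\end{document}
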